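\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\HH}{\mathbb H}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}
\pagestyle{plain}
\title{Chiral de Rham Complexes on Closed Complex Curves: Global Sections by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Song and Xie on the global sections of the chiral de Rham complex of a closed complex curve of genus $g\ge 2$ is given a short proof, by an average over $\PSL(2,\mathbb R)$ and an eigenspace decomposition.
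\end{abstract}

\maketitle

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to every complex manifold $X$ a sheaf of vertex superalgebras $\Omega^{ch}_X$, the chiral de Rham complex. Its global sections form a vertex superalgebra. They have been determined for projective spaces \cite{MS} and for compact Ricci-flat K\"ahler manifolds \cite{S,LS}. On the upper half plane, the sections fixed by a congruence subgroup were described through modular forms by Dai \cite{D} and by Dai and Song \cite{DS}.

For a closed curve $X$ of genus $g\geq 2$, Song and Xie \cite{SX} proved that
$$H^0(X,\Omega_X^{ch})\cong M_1\oplus M_2,$$
where $M_1$ is a subalgebra isomorphic to the algebra $\cW^T(V)$ of $\mathfrak{sl}_2$-invariants in the $\beta\gamma-bc$ system, and $M_2$ is a $\cW^T(V)$-module built from holomorphic differentials. Their proof starts from the soft resolution of \cite{S}, which turns the problem into an equation $(\bar\partial'+F_1+F_2)a=0$ for smooth sections of a vector bundle. They solve this equation by curvature identities, a recursion and Hodge theory.

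In this paper we prove their theorem directly from the coordinate changes that define $\Omega^{ch}_X$, and we obtain the decomposition as an isomorphism of $\cW^T(V)$-modules (Theorem \ref{thm:global}). Write $X=\Gamma\backslash\HH$ with $\Gamma\subset G=\PSL(2,\mathbb R)$. The leading term of a global section is a vector-valued holomorphic $n$-differential, so $n\ge0$. For $n>0$ every leading term occurs, because the Casimir eigenvalues $n(n-1)$ are distinct. For $n=0$ the leading term equals the average of the section over the compact space $\Gamma\backslash G$, so it is $G$-invariant. No resolution, curvature computation or lifting formula is needed. Besides the construction of the sheaf and elementary facts about line bundles and Lie groups, we use only uniformization and Haar measure.

The closest earlier method is Dai's. The filtration that we use, and the action of $G$ on its quotients, are in \cite[Lemma 3.3]{D}; we include a proof. The Casimir operator is used in \cite[\S4]{D} to derive explicit lifts of modular forms, of the kind found in \cite{CMZ}. We need only its eigenvalues, by the splitting principle familiar from parabolic geometry \cite{CS}. In degree zero the lifts of \cite{D,DS} rely on the Eisenstein series $E_2$, which has no holomorphic counterpart on a closed curve (see \cite{Z} for a related obstruction). This is where we average. Averaging is of course classical, but we know of no earlier use of it for this problem.

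Section \ref{sec2} fixes notation and defines $M_1$ and $M_2$. Section \ref{sec3} contains two lemmas on the action of $G$. In Section \ref{sec4} we prove the theorem. We end with a dimension count, which shows that the generators of $\cW^T(V)$ conjectured in \cite{SX} do not suffice.

\section{Chiral de Rham Complex}\label{sec2}

\subsection{The $\beta\gamma-bc$ system}
Our conventions are those of \cite{Kac}. We write $a(z)=\sum_j a_{(j)}z^{-j-1}$ and omit the prefix ``super''.

Let $V=\mathbb C$. The vertex algebra $\cW(V)$ has even generators $\beta,\gamma$ and odd generators $b,c$, whose nonzero OPEs are
$$\beta(z)\gamma(w)\sim (z-w)^{-1},\qquad b(z)c(w)\sim(z-w)^{-1}.$$
Let $W=\cW_+(V)$ be the subalgebra generated by $\beta$, $\alpha=\partial\gamma$, $b$ and $c$. The monomials in the negative modes of these four fields give a basis of $W$. We use three gradings:
$$
\begin{array}{l|rrrr}
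 &\beta&\alpha&b&c\\ \hline
\text{conformal weight } k&1&1&1&0\\
\text{fermionic number } l&0&0&-1&1\\
\text{degree } n&-1&1&-1&1
\end{array}
$$
The operator $\partial$ raises $k$ by one and preserves $l$ and $n$. The degree is the number $l-s$ of \cite{SX}. Let $W_n$ be the part of degree $n$, and let the suffix $[k,l]$ denote the part of weight $k$ and fermionic number $l$. Then $W_0$ is a subalgebra and each $W_n$ is a $W_0$-module. Each weight space of $W$ has finite dimension, so it involves only finitely many degrees.

\subsection{The sheaf on a curve}
We recall the construction of \cite[\S3]{MSV} in dimension one. For an open set $U\subset\mathbb C$ with coordinate $x$,
$$\Omega^{ch}(U)=W\otimes\cO(U)\ \supset\ W\otimes\mathbb C[x]=\cW(V).$$
We identify $w\in W$ with $w\otimes 1$ and $f\in\cO(U)$ with $1\otimes f$, and we grade $\Omega^{ch}(U)$ by its first factor. The mode $\gamma_{(-1)}$ is multiplication by $x$, and $\beta_{(0)}=\partial_x$. All other modes of $\beta,\gamma,b,c$ act on the first factor. The field of a function $f$ is
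\begin{equation}\label{eq:taylor}
f(z)=\sum_{j\ge0}\frac{f^{(j)}(x)}{j!}\,\tilde\gamma(z)^j,\qquad \tilde\gamma(z)=\gamma(z)-\gamma_{(-1)}.
\end{equation}
For $v\in\cO(U)$ and $Q=\no{\beta c}$, put
$$\hat v=Q_{(0)}\no{vb}=\beta_{(-1)}v+c_{(-1)}b_{(-1)}v',$$
so that
\begin{equation}\label{eq:hat}
\hat v(z)=\no{\beta(z)v(z)}+v'(z)\,\no{c(z)b(z)}.
\end{equation}
A biholomorphism $\phi:U\to U'$ induces an isomorphism of vertex algebras $\phi^*:\Omega^{ch}(U')\to\Omega^{ch}(U)$, given by
\begin{equation}\label{eq:change}
\begin{gathered}
\phi^*f=f\circ\phi,\qquad \phi^*\alpha=\alpha_{(-1)}\phi',\qquad \phi^*c=c_{(-1)}\phi',\\
\phi^*b=b_{(-1)}(1/\phi'),\qquad \phi^*\beta=\widehat{1/\phi'}.
\end{gathered}
\end{equation}
These maps preserve $k$ and $l$, and $(\phi\psi)^*=\psi^*\phi^*$. They are the gluing maps of $\Omega^{ch}_X$ on a curve $X$.

\subsection{The spaces $\cW^T(V)$, $M_1$ and $M_2$}
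Let $T\cong\mathfrak{sl}_2$ be the Lie algebra of vector fields $v\partial_x$ with $v$ a polynomial of degree at most two. Following \cite{MS,SX}, set
$$\cL(v)=\hat v_{(0)},\qquad \cW^T(V)=\{A\in\cW(V)\mid \cL(v)A=0\text{ for }v=1,x,x^2\}.$$
We also need the operator
\begin{equation}\label{eq:E}
E=\Res_z\big(\no{\beta(z)\tilde\gamma(z)^2}+2\tilde\gamma(z)\,\no{c(z)b(z)}\big).
\end{equation}
For a closed curve $X$ of genus $g\ge2$ with canonical bundle $K$, define
\begin{equation}\label{eq:M}
M_1=\{w\in W_0\mid Ew=0\},\qquad M_2=\bigoplus_{n>0}W_n\otimes H^0(X,K^n).
\end{equation}
The algebra $W_0$ acts on $M_2$ through the factors $W_n$.

These are the spaces of \cite{SX} in different notation. There one uses a bundle $SW(\bar T^*X)$ whose part of degree $n$ is $W_n\otimes(\bar TX)^n$, and a section is called holomorphic if the $(0,1)$-part of the Chern connection kills it. The hyperbolic metric gives a parallel isomorphism $\bar TX\cong K$. So the holomorphic sections of degree $n$ are $W_n\otimes H^0(X,K^n)$, and their sum over $n>0$ is the space $M_2$ of \cite{SX}. Their $M_1$ consists of the holomorphic sections of degree zero, that is, the elements $w\in W_0$, with $F_1w=0$. In our notation their expression for $F_1w$ reads $\frac i2(Ew)\,d\bar x$. We use this expression only to match the two definitions of $M_1$.

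\section{The action of $\PSL(2,\mathbb R)$ on the chiral de Rham complex}\label{sec3}

Let $\HH$ be the upper half plane, $G=\PSL(2,\mathbb R)$, and $\cA=W\otimes\cO(\HH)$. By \eqref{eq:change}, $G$ acts on $\cA$ from the right by automorphisms.

We regard $A\in\cA$ as a holomorphic function on $\HH$ with values in a finite sum of weight spaces of $W$. By \eqref{eq:taylor}--\eqref{eq:change}, in bounded weight the products $A_{(j)}B$ are bidifferential operators. Likewise $(\phi^*A)(x)$ is linear in finitely many derivatives of $A$ at $\phi(x)$, with coefficients polynomial in $1/\phi'(x)$ and the derivatives of $\phi$ at $x$. Thus $(\phi^*A)(x)$ is smooth on $G\times\HH$, and the usual rules for differentiating and integrating with respect to the parameter $\phi$ apply.

\subsection{The filtration by degree}
Let
$$\cF^n=\bigoplus_{m\ge n}W_m\otimes\cO(\HH).$$
In each conformal weight this filtration of $\cA$ is finite.

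\begin{lemma}\label{lem:filtration}
Let $w\in W_n$, $f\in\cO(\HH)$, $\phi\in G$, $a\in W_0$ and $j\in\mathbb Z$. Modulo $\cF^{n+1}$,
\begin{align}
\phi^*(w\otimes f)&\equiv w\otimes(\phi')^n(f\circ\phi),\label{eq:grG}\\
a_{(j)}(w\otimes f)&\equiv (a_{(j)}w)\otimes f.\label{eq:grW}
\end{align}
In particular, $G$ and the modes of $W_0$ preserve each $\cF^n$.
\end{lemma}

\begin{proof}
Let $u$ be one of $\beta,\alpha,b,c$, and let $d=\pm1$ be its degree. Every mode of $u$ is an operator of degree $d$ on $\cA$, except $\beta_{(0)}=\partial_x$, whose degree is $0>d$. The modes of $\tilde\gamma$ have degree $1$. So by \eqref{eq:taylor} the field of a function is multiplication by that function, plus terms of positive degree. Now \eqref{eq:change} gives, for $j<0$,
$$(\phi^*u)_{(j)}=\phi'(x)^d\,u_{(j)}+(\text{terms of degree}>d).$$
For $u=\beta$, note that the second summand of \eqref{eq:hat} has only terms of degree $\ge0$. Substitute this in
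$$\phi^*\big(u^1_{(j_1)}\cdots u^r_{(j_r)}f\big)=(\phi^*u^1)_{(j_1)}\cdots(\phi^*u^r)_{(j_r)}(f\circ\phi),\qquad j_1,\dots,j_r<0.$$
Negative modes commute with multiplication by functions of $x$, so \eqref{eq:grG} follows.

The operator $a_{(j)}$ is a sum of products of modes of generators, and in each product the degrees of the generators add up to zero. The products containing $\beta_{(0)}$ have positive degree and vanish on $W$. The others act on the first factor only. This gives \eqref{eq:grW}.
\end{proof}

\subsection{The $\mathfrak{sl}_2$ action and its invariants}
The first assertion below is well known (cf.\ \cite{MS,D}).

\begin{lemma}\label{lem:inv}
The complexified differential of the action of $G$ on $\cA$ is $\cL$. Moreover,
$$\cA^G=\cW^T(V)=M_1$$
as subspaces of $\cA$. In particular, $M_1$ is a vertex subalgebra of $W_0$.
\end{lemma}

\begin{proof}
Let $v\partial_x\in T$ be real, with flow $\phi_t(x)=x+tv(x)+O(t^2)$ in $G$. Both $\frac{d}{dt}\big|_{t=0}\phi_t^*$ and $\hat v_{(0)}$ are derivations of $\cA$. By \eqref{eq:change} for the first, and by the OPEs for the second, both act on the generators by
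$$f\mapsto vf',\qquad c\mapsto c_{(-1)}v',\qquad b\mapsto -b_{(-1)}v',\qquad \beta\mapsto-\widehat{v'}.$$
So they are equal. Since $G$ is connected, $\cA^G$ is the common kernel of the $\cL(v)$.

Substituting \eqref{eq:taylor} in \eqref{eq:hat} and taking the residue, we get
$$\cL(v)=v(x)\,\partial_x+v'(x)\,N+\tfrac12v''(x)\,E,$$
where $N=\Res_z\big(\no{\beta(z)\tilde\gamma(z)}+\no{c(z)b(z)}\big)$. The operator $N$ counts the factors $\alpha,c$ of a monomial minus the factors $\beta,b$, so it equals $n$ on $W_n\otimes\cO(\HH)$. Taking $v=1,x,x^2$ in turn, we find
$$\cA^G=\Ker\partial_x\cap\Ker N\cap\Ker E=M_1.$$
This common kernel lies in $W\subset\cW(V)$, so it also equals $\cW^T(V)$.
\end{proof}

\section{Global Sections on Closed Complex Curves}\label{sec4}

Let $X$ be a closed complex curve of genus $g\ge2$. By uniformization, $X=\Gamma\backslash\HH$ for a discrete subgroup $\Gamma\subset G$ acting freely. The local inverses of $\HH\to X$ form an atlas with transition maps in $\Gamma$, and a section over the compact space $X$ has bounded weight. Hence, as vertex algebras,
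$$H^0(X,\Omega_X^{ch})=\cA^\Gamma .$$
Formula \eqref{eq:grG} is the transformation law of $f(x)(dx)^n$, so
\begin{equation}\label{eq:gr}
(\cF^n/\cF^{n+1})^\Gamma=W_n\otimes H^0(X,K^n).
\end{equation}
By \eqref{eq:grW} this is an equality of $W_0$-modules. We distinguish three cases according to the sign of $n$.

\subsection{Case 1: $n<0$}
If $n$ is the lowest degree occurring in a nonzero $A\in\cA^\Gamma$, then $A$ gives a nonzero element of \eqref{eq:gr}. For $n<0$ the line bundle $K^n$ has negative degree, hence no nonzero holomorphic section. Therefore
\begin{equation}\label{eq:neg}
\cA^\Gamma\subset\cF^0 .
\end{equation}

\subsection{Case 2: $n>0$}

\begin{lemma}\label{lem:pos}
There is an isomorphism of $M_1$-modules $(\cF^1)^\Gamma\cong M_2$ preserving $k$ and $l$.
\end{lemma}

\begin{proof}
Consider the Casimir operator
$$C=\cL(x)^2-\cL(x)-\cL(x^2)\cL(1).$$
It preserves $k$, $l$ and the filtration, because $G$ does. It commutes with $G$, because the Casimir element is invariant under the adjoint action. It commutes with the modes of $M_1$, because each $\cL(v)$ is a derivation that kills $M_1$.

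Differentiating \eqref{eq:grG} shows that $\cL(v)$ acts on $\cF^n/\cF^{n+1}$ as $v\partial_x+nv'$. So $C$ acts there as
$$(x\partial_x+n)^2-(x\partial_x+n)-(x^2\partial_x+2nx)\partial_x=n(n-1).$$
These scalars are distinct for $n\ge1$. For such $n$, the operator $C-n(n-1)$ maps $\cF^n$ into $\cF^{n+1}$. It is invertible on $\cF^{n+1}$, since in each weight it acts by nonzero scalars on the quotients of a finite filtration. Its kernel $\cE_n$ in $\cF^n$ is therefore a complement to $\cF^{n+1}$, stable under $G$ and $M_1$. Thus
$$\cF^1=\bigoplus_{n>0}\cE_n\cong\bigoplus_{n>0}\cF^n/\cF^{n+1},$$
compatibly with both actions. Take $\Gamma$-invariants and apply \eqref{eq:gr}.
\end{proof}

\subsection{Case 3: $n=0$}

\begin{lemma}\label{lem:zero}
$\cA^\Gamma=\cA^G\oplus(\cF^1)^\Gamma$.
\end{lemma}

\begin{proof}
Let $A\in\cA^\Gamma$. Holomorphic functions on $X$ are constant, so \eqref{eq:neg} and \eqref{eq:gr} give a constant $w\in W_0$ with $A\equiv w\pmod{\cF^1}$. By \eqref{eq:grG},
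\begin{equation}\label{eq:const}
\phi^*A\equiv w\pmod{\cF^1}\qquad\text{for every }\phi\in G.
\end{equation}
The space $\Gamma\backslash G$ is a circle bundle over $X$, hence compact. As $G$ is unimodular, Haar measure induces a right $G$-invariant probability measure $\mu$ on it. Since $\phi^*A$ depends only on the coset $\Gamma\phi$, we can form
$$A^\natural=\int_{\Gamma\backslash G}\phi^*A\;d\mu(\phi)\in\cA.$$
For $\psi\in G$ we have $\psi^*A^\natural=\int(\phi\psi)^*A\,d\mu(\phi)=A^\natural$. So $A^\natural\in\cA^G$, and $\cA^G\subset W_0$ by Lemma \ref{lem:inv}. On the other hand, $A^\natural\equiv w\pmod{\cF^1}$ by \eqref{eq:const}. Hence $w=A^\natural\in\cA^G$, and $A-w\in(\cF^1)^\Gamma$. The sum is direct because $W_0\cap\cF^1=0$.
\end{proof}

\subsection{The space of global sections}

\begin{theorem}\label{thm:global}
Let $X$ be a closed complex curve of genus $g\ge2$, and let $M_1$ and $M_2$ be as in \eqref{eq:M}. Then $M_1\cong\cW^T(V)$ as vertex algebras, $M_1$ is a vertex subalgebra of $H^0(X,\Omega_X^{ch})$, and $M_2$ is a $\cW^T(V)$-module. There is an isomorphism of $\cW^T(V)$-modules
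$$H^0(X,\Omega^{ch}_X)\cong M_1\oplus M_2,$$
which is the identity on $M_1$ and preserves conformal weight and fermionic number.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:inv}, $M_1=\cW^T(V)=\cA^G$. This is a vertex subalgebra of $\cA^\Gamma$, and also of $W_0$, which acts on $M_2$. Lemmas \ref{lem:zero} and \ref{lem:pos} give $\cA^\Gamma=M_1\oplus(\cF^1)^\Gamma\cong M_1\oplus M_2$.
\end{proof}

By the Riemann--Roch formula, the theorem gives
\begin{align*}
\dim H^0(X,\Omega_X^{ch})[k,l]={}&\dim\cW^T(V)[k,l]+g\dim W_1[k,l]\\
&+(g-1)\sum_{n\ge2}(2n-1)\dim W_n[k,l].
\end{align*}
Concerning the first term, it is conjectured in \cite[\S4.3]{SX} that $\cW^T(V)$ is generated by the Virasoro element $L=\no{\beta\alpha}-\no{b\,\partial c}$ and the odd element $\no{b\alpha}$. This fails in weight four.

\begin{corollary}
The elements $L$ and $\no{b\alpha}$ do not generate $\cW^T(V)$.
\end{corollary}

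\begin{proof}
The numbers of basis monomials of low weight are as follows.
$$
\begin{array}{l|ccccc}
\text{weight}&0&1&2&3&4\\ \hline
\text{in } b,c,\text{ with } l=0&1&1&2&3&5\\
\text{in }\beta,\alpha,\text{ of degree }0&1&0&1&2&4\\
\text{in }\beta,\alpha,\text{ of degree }1&0&1&1&2&3
\end{array}
$$
Hence $\dim W_0[4,0]=5+0+2+2+4=13$ and $\dim W_1[4,0]=0+3+2+2+3=10$. Since $\beta_{(0)}$ vanishes on $W$, the operator \eqref{eq:E} maps $W_0[4,0]$ to $W_1[4,0]$. By Lemma \ref{lem:inv}, $\dim\cW^T(V)[4,0]\ge3$.

The elements $L$ and $\no{b\alpha}$ have fermionic numbers $0$ and $-1$. So in the subalgebra they generate, the part with $l=0$ is generated by $L$ alone. Its subspace of weight four is spanned by $\partial^2L$ and $\no{LL}$, and has dimension at most $2$.
\end{proof}

\end{document}
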